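\documentclass[aps,pre,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}_{\mathrm{s}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pdet}{P_{\mathrm{det}}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{The first detected return of a quantum state under correlated random probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first detected return of a quantum system when the intervals between projective measurements form an arbitrary stationary ergodic sequence with finite mean. The Hamiltonian is any self-adjoint operator, in finite or infinite dimension. We prove that return is certain if and only if the spectral measure of the state has no absolutely continuous part. We bound the escape probability by an explicit integral in which the schedule enters only through its mean interval. When return is certain, the mean number of attempts is the dimension of the bright subspace, an integer or infinity, and the mean time is this dimension times the mean interval. The recurrence criterion fails for independent intervals drawn from any distribution with infinite mean. For two broad classes of schedules we also determine the tail of the return time, up to constant factors, from the spectral measure alone. For a regular Cantor spectrum of dimension $D$, the survival probability decays as $t^{-2(1-D)/(2-D)}$.
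\end{abstract}

\maketitle

A quantum system can only be seen to return to its initial state if it is measured, and every failed attempt alters its later evolution~\cite{Krovi,Dhar,Friedman}. For equally spaced attempts, the stroboscopic protocol, Gr\"unbaum, Vel\'azquez, Werner and Werner~\cite{GVWW} proved that return is certain exactly when the spectral measure is singular, and that the mean number of attempts is then an integer or infinite. The theory has since been extended to subspaces~\cite{Bourgain} and to weak measurements~\cite{Weak}, still at equal spacing. Randomly timed measurements were introduced in Ref.~\cite{Varbanov}. Kessler, Barkai and Ziegler~\cite{KBZ} proved that for independent, identically distributed (IID) intervals and a finite-dimensional Hilbert space, return is certain, the mean number of attempts is an integer, and the mean time is this integer times the mean interval. Related results concern a Berry phase~\cite{ZBK}, iterated unital channels~\cite{Sinkovicz} and Poissonian probing~\cite{Majumdar}. These treatments need a fixed unitary step, or a fixed averaged step, which can be iterated. A clock with correlated errors provides neither, and Ref.~\cite{KBZ} closes by asking how far independence can be relaxed. Here we remove both independence and finite dimension, and we also find how slowly the return can occur.

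Our guide is the classical random walk. Kac's formula for the mean return time requires only stationarity~\cite{Kac}, and the Kesten--Spitzer--Whitman theorem identifies the escape probability with the growth rate of the number of sites visited~\cite{Spitzer}. We use a quantum version of this number. It counts the states removed by the detector, and it can be estimated for each individual schedule. The underlying products of projections are those of the Kaczmarz algorithm, whose convergence for equal spacing was settled by Kwapie\'n and Mycielski~\cite{KM}. A recent noncommutative Kac lemma~\cite{ASW} is built on lattice operations on projections and does not describe repeated measurements.

We begin with the protocol. Let $H$ be a self-adjoint operator on a separable Hilbert space and $\psi$ the normalized detection state. Its spectral measure $\mu$, the local density of states, is defined by
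\begin{equation}
\langle\psi|e^{iHt}|\psi\rangle=\int e^{iEt}\,d\mu(E)\equiv\hat\mu(t).
\end{equation}
We write $d\mu=w(E)\,dE+d\mu_{\rm sing}$, where $\mu_{\rm sing}$ contains the point and singular continuous parts. The intervals $\tau_k>0$, $k\in\mathbb Z$, are drawn in advance from a stationary ergodic law. Unless stated otherwise their mean $\bt$ is finite, and $r\equiv1/\bt$. This includes IID intervals, Markov-modulated clocks, and periodic or quasiperiodic patterns with a random phase. The system is prepared at $t_0=0$ and probed at the times $t_k=t_{k-1}+\tau_k$. A failed attempt applies $P=1-\proj{\psi}$. After $n$ failures the unnormalized state is $e^{-iHt_n}P_n\cdots P_1\psi_{\rm in}$, where
\begin{equation}
P_k=1-\proj{e_k},\quad e_k=e(t_k),\quad e(t)=e^{iHt}\psi .
\end{equation}
In the return problem $\psi_{\rm in}=\psi$. For a given schedule,
\begin{equation}
s_{j,k}=\|P_k\cdots P_{j+1}e_j\|^2,\qquad s_{j,j}=1,
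\end{equation}
is the probability that a system prepared in $\psi$ at $t_j$ is still undetected after attempt $k$. Let $n_d$ and $t_d$ be the number and time of the first success, both infinite if there is none. The symbol $\E$ averages over schedules and outcomes. We put $S(t)=\Prob(t_d>t)$ and $\Pdet=1-S(\infty)$.

The two-level system $H=-\gamma(|0\rangle\langle1|+|1\rangle\langle0|)$, with $\psi=|0\rangle$, shows what can be expected. Here $s_{0,n}=\sin^2\gamma\tau_1\prod_{k=2}^n\cos^2\gamma\tau_k$. Stationarity alone gives $\E s_{0,n}=c_{n-1}-c_n$, with $c_n=\E\prod_{k=1}^n\cos^2\gamma\tau_k$. The sum telescopes, and $\E n_d=2$ unless every $\gamma\tau_k$ is a multiple of $\pi$. Other IID identities do not survive. Take $\gamma=\pi/2$ and let the intervals alternate between $1$ and $2$, either one coming first with probability $1/2$. For return, $(n_d,t_d)$ is $(3,4)$ or $(1,2)$, so $\E t_d=3=\bt\,\E n_d$. For arrival from $|1\rangle$ it is $(1,1)$ or $(2,3)$, so $\E t_d=2$ while $\bt\,\E n_d=9/4$. The relation $\E t_d^2=\bt^2\E n_d^2+2\operatorname{Var}\tau$ of Ref.~\cite{KBZ} also fails for this return problem, its two sides being $10$ and $47/4$.

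Our first result is that, for every $H$ and every stationary ergodic schedule with finite mean,
\begin{equation}
\Pdet=1\iff w(E)=0\ \text{for almost every }E .
\label{eq:crit}
\end{equation}
No choice of correlations can thus change whether the system is recurrent. The Fibonacci chain, whose spectrum is singular continuous~\cite{Suto}, is recurrent under all these schedules, and the tight-binding model on $\mathbb Z^d$ is recurrent under none. The criterion has a quantitative form. Define
\begin{equation}
h(x)=\begin{cases}4x/(1+x)^2,&0\le x\le1,\\ 1,&x\ge1,\end{cases}
\end{equation}
and let $\varrho_T=T^{-1}\int_0^Te^{-iHt}\proj{\psi}e^{iHt}dt$ be the time-averaged state of the \emph{unprobed} system. Then
\begin{align}
\E\min(t_d,T)&\le\bt\,\Tr h(T\varrho_T/\bt)\quad\text{for all }T>0,\label{eq:finite}\\
1-\Pdet&\le\frac{\bt}{2\pi}\int h\Big(\frac{2\pi w(E)}{\bt}\Big)dE .\label{eq:escape}
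\end{align}
In particular, the escape probability is at most $\bt/2\pi$ times the length of the set where $w>0$. On the infinite chain with hopping $\gamma$, this gives $0<1-\Pdet\le2\gamma\bt/\pi$. Equality holds in Eq.~\eqref{eq:escape} for stroboscopic probing of a uniform band of width $2\pi/\bt$, where the $e_k$ are orthogonal and both sides equal one.

The finite mean is exactly the condition needed. For \emph{every} interval distribution with infinite mean, we construct in App.~\ref{sec:heavy} a purely singular $\mu$ with $\Pdet<1$ under IID probing.

Our second result concerns the recurrent case $w=0$. Let $\mathcal B$, the bright subspace, be the closed span of $e_1,e_2,\ldots$. For almost every schedule, each initial state is detected with probability equal to the squared norm of its projection on $\mathcal B$. The dimension $N\le\infty$ of $\mathcal B$ is nonrandom, and for the return problem
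\begin{equation}
\E n_d=N,\qquad \E t_d=N\bt .
\label{eq:quant}
\end{equation}
For IID intervals in finite dimension this is the result of Ref.~\cite{KBZ}.

The value of $N$ is discussed in App.~\ref{sec:dark}. It is infinite if $\mu$ has a continuous part. Otherwise it is at most the number of distinct levels overlapping $\psi$. It equals that number if any finitely many intervals have a joint density, or if the levels lie in a band of width $W<2\pi/\bt$. Correlations can nevertheless create dark states. We exhibit a four-level system and a schedule with continuously distributed intervals for which $N=3$, whereas independent intervals with the same distribution give $N=4$.

When $N$ is infinite, the natural question is how $S(t)$ decays. Power laws are known for stroboscopic probing of absolutely continuous spectra, where they come from van Hove singularities~\cite{Tails}. Our third result applies to spectra of any type, under either of the following conditions.

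(A) The probing rate, conditioned on the past of the schedule, is always at least $r_0>0$. The Hamiltonian and the correlations are otherwise arbitrary. Examples are Poisson, Markov-modulated Poisson with positive rates, and self-exciting schedules.

(B) The intervals are IID with $\E\tau^3<\infty$, the support of $\mu$ lies in an interval of length $W$, and $\E e^{i\omega\tau}\ne1$ for $0<|\omega|\le W$. Examples are all Gamma distributions, and the stroboscopic protocol with $W\tau<2\pi$.

For $\epsilon>0$ define
\begin{align}
m(E)&=\int\frac{d\mu(E')}{\epsilon+i(E-E')},\nonumber\\
\Phi(\epsilon)&=\frac2\pi\int\frac{\re m(E)}{|1+r\,m(E)|^2}\,dE .
\end{align}
Then, for all $\epsilon>0$,
\begin{equation}
\frac{\Phi(\epsilon)}{8\kappa}\le\E\big[1-e^{-2\epsilon t_d}\big]\le8\kappa\,\Phi(\epsilon).
\label{eq:tail}
\end{equation}
In case (A), $\kappa=r/r_0$. In case (B), $\kappa\ge1$ depends only on $W$ and the interval distribution. The function $\Phi$ comes from the non-Hermitian Hamiltonian $H-ir\proj{\psi}$. Such Hamiltonians are known to describe repeated measurements in the Zeno limit~\cite{Dhar,ThielKessler}. Equation~\eqref{eq:tail} holds at any probing rate, at the cost of a constant factor.

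As an application, let $\mu$ be regular of dimension $0<D<1$. This means that $\mu([E-\ell,E+\ell])\asymp\ell^D$ for $E$ in its support and $0<\ell\le1$, where $\asymp$ denotes a ratio bounded between positive constants. In App.~\ref{sec:cantor} we show that, under (A) or (B),
\begin{equation}
S(t)\asymp t^{-\beta}\quad(t\to\infty),\qquad\beta=\frac{2(1-D)}{2-D}.
\label{eq:beta}
\end{equation}
For the middle-thirds Cantor measure, $\beta\approx0.539$. The exponent is the same for all these schedules. It exceeds the exponent $1-D$ of a classical walk whose return probability decays as $t^{-D}$.

We now prove these statements. The quantum analogue of the number of sites visited is, for $A=P_k\cdots P_j$,
\begin{equation}
R_{j,k}=\Tr(1-A^\dagger A)=\Tr(1-AA^\dagger).
\end{equation}
The two traces agree because $A$ acts nontrivially only on the finite-dimensional span of $e_j,\ldots,e_k$. Consider attempts $1,\ldots,n$, and put $B_j=P_n\cdots P_{j+1}$, $B_n=1$ and $v_j=B_je_j$. We have
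\begin{align}
B_jB_j^\dagger-B_{j-1}B_{j-1}^\dagger&=\proj{v_j},\nonumber\\
B_j-B_{j-1}&=|v_j\rangle\langle e_j| .
\label{eq:tele}
\end{align}
Summing the first identity and using stationarity gives
\begin{equation}
R_{1,n}=\sum_{j=1}^ns_{j,n},\qquad \E R_{1,n}=\sum_{k=0}^{n-1}\E s_{0,k}.
\label{eq:range}
\end{equation}
Hence $\E R_{1,n}$ increases to $\E n_d$, and $\E R_{1,n}/n\to1-\Pdet$.

Summing the second identity gives $e_j=\sum_{k\ge j}v_k\langle e_k|e_j\rangle$. This is a form of the quantum renewal equation~\cite{GVWW,Friedman}, and its matrix form is familiar from the Kaczmarz algorithm~\cite{KM,HS}. Let $\mathsf E$ and $\mathsf V$ be the operators on $\mathbb C^n$ with columns $e_j$ and $v_j$. Let $\mathsf G=\mathsf E^\dagger\mathsf E$ be the Gram matrix and $\mathsf L$ its lower triangle, including the unit diagonal. Then
\begin{equation}
\mathsf E=\mathsf V\mathsf L,\quad\mathsf L+\mathsf L^\dagger=1+\mathsf G,\quad R_{1,n}=\|\mathsf V\|_2^2,
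\label{eq:fact}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Both directions of Eq.~\eqref{eq:crit} follow from this factorization.

For the upper bound, let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $\mathsf G$. Take a unit vector $\xi$ in the span of the first $j$ eigenvectors, and put $x=\langle\xi|\mathsf G|\xi\rangle\le\lambda_j$. Equation~\eqref{eq:fact} gives $\|\mathsf V\mathsf L\xi\|^2=x$ and $\|\mathsf L\xi\|\ge\re\langle\xi|\mathsf L|\xi\rangle=(1+x)/2$. Therefore
\begin{equation}
\frac{\|\mathsf V\mathsf L\xi\|^2}{\|\mathsf L\xi\|^2}\le\frac{4x}{(1+x)^2}\le h(\lambda_j).
\end{equation}
Since $\mathsf L$ is invertible, the min-max principle bounds the $j$th smallest eigenvalue of $\mathsf V^\dagger\mathsf V$ by $h(\lambda_j)$. The operators $\mathsf G$ and $\mathsf E\mathsf E^\dagger$ have the same nonzero eigenvalues, so for every schedule
\begin{equation}
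R_{1,n}\le\Tr h\Big(\sum_{k=1}^n\proj{e_k}\Big).
\label{eq:Rupper}
\end{equation}

To average this, we view the schedule from an arbitrary instant instead of from a probe. Since $\bt<\infty$, Palm theory~\cite{BB} provides a translation-invariant point process, with average $\Es$, such that for every $f\ge0$
\begin{equation}
\Es\sum_jf(t_j,\theta_j)=r\int du\,\E f(u,\theta_0).
\label{eq:palm}
\end{equation}
Here $\theta_j=(\tau_{j+k})_{k\in\mathbb Z}$ is the schedule seen from probe $j$. Let $R(T)$ be the value of $R$ for the probes in $(0,T]$. By Eq.~\eqref{eq:range}, it is the sum over these probes of the probability to survive from $t_j$ to $T$. Equation~\eqref{eq:palm} then gives
\begin{equation}
\Es R(T)=r\int_0^TS(t)\,dt=r\,\E\min(t_d,T).
\label{eq:RT}
\end{equation}
It also shows that $\Sigma=\sum_{0<t_k\le T}\proj{e_k}$ has the mean
\begin{equation}
\Es\Sigma=r\int_0^T\proj{e(t)}\,dt=rT\,e^{iHT}\varrho_Te^{-iHT}.
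\end{equation}
The function $h$ is concave, so in any orthonormal basis $\{u_i\}$,
\begin{equation}
\Tr h(\Sigma)\le\sum_ih(\langle u_i|\Sigma|u_i\rangle).
\label{eq:peierls}
\end{equation}
Choosing an eigenbasis of $\Es\Sigma$ and applying Jensen's inequality to each term gives $\Es\Tr h(\Sigma)\le\Tr h(\Es\Sigma)$. With Eqs.~\eqref{eq:Rupper} and~\eqref{eq:RT}, this proves Eq.~\eqref{eq:finite}. Its long-time limit, taken in App.~\ref{sec:limit}, is Eq.~\eqref{eq:escape}. Thus $w=0$ implies $\Pdet=1$.

For the converse we must show that $\mathsf L$ cannot be large in too many directions. We use a matrix form of Kolmogorov's weak-type estimate, in the spirit of Matsaev's theorem on triangular operators~\cite{GK}. For $\Lambda>0$ let $\mathsf X=\mathsf L(\mathsf L+\Lambda)^{-1}$. If $u=(\mathsf L+\Lambda)\xi$, then
\begin{equation}
\re\langle u|\mathsf X|u\rangle=\|\mathsf L\xi\|^2+\Lambda\re\langle\xi|\mathsf L|\xi\rangle\ge\|\mathsf Xu\|^2 .
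\end{equation}
Hence $\|\mathsf X\|\le1$. Since $\mathsf X$ is triangular, we also get $\|\mathsf X\|_2^2\le\re\Tr\mathsf X=n/(1+\Lambda)$. Moreover, Eq.~\eqref{eq:fact} gives
\begin{equation}
\mathsf E=\mathsf E\mathsf X+\Lambda\mathsf V\mathsf X .
\label{eq:split}
\end{equation}

Take a measure $d\nu=\chi(E)\,d\mu$ with $0\le\chi\le1$, a number $\delta\ge0$, and the set $J=\{1\le j\le n:\tau_j>\delta\}$. Suppose that $p\equiv\nu(\mathbb R)\Prob(\tau_1>\delta)>0$ and that, for all $n$,
\begin{equation}
\E\sum_{j\in J}\sum_{k=1}^n|\hat\nu(t_k-t_j)|^2\le C_0n .
\label{eq:cond}
\end{equation}
Let $\mathsf F$ have the columns $\chi(H)e_j$ for $j\in J$ and zero otherwise. Then $\E\Tr\mathsf F^\dagger\mathsf E=pn$ and $\|\mathsf F\|_2^2\le n$. The left side of Eq.~\eqref{eq:cond} is $\E\|\mathsf F^\dagger\mathsf E\|_2^2$. Multiplying Eq.~\eqref{eq:split} by $\mathsf F^\dagger$, taking the trace and using the Cauchy--Schwarz inequality, we find
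\begin{equation}
pn\le n\sqrt{C_0/\Lambda}+\Lambda\sqrt{n\,\E R_{1,n}} .
\end{equation}
The choice $\Lambda=4C_0/p^2$ and the limit $n\to\infty$ give
\begin{equation}
1-\Pdet\ge\frac{p^6}{64C_0^2}.
\label{eq:lower}
\end{equation}
The finiteness of $\bt$ was not used here.

If $w$ is nonzero on a set of positive length, let $\nu$ have the density $\min(w,1)$ on $[-K,K]$ and zero elsewhere. Choose $K$ large and $\delta>0$ small, so that $p>0$. By Plancherel's theorem $\|\hat\nu\|_{L^2}^2\le2\pi$ and $\|\hat\nu'\|_{L^2}^2\le2\pi K^2$. The points $t_j$ with $j\in J$ are at least $\delta$ apart, and
\begin{equation}
|\hat\nu(t)|^2\le\int_t^{t+\delta}\big(\delta^{-1}|\hat\nu|^2+2|\hat\nu||\hat\nu'|\big)\,du .
\end{equation}
For each fixed $k$, the sum over $j$ in Eq.~\eqref{eq:cond} is therefore at most $C_0=2\pi(\delta^{-1}+2K)$. So $\Pdet<1$, which completes the proof of Eq.~\eqref{eq:crit}.

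We turn to the quantization. The positive operators $(P_n\cdots P_{j+1})^\dagger(P_n\cdots P_{j+1})$ decrease, as $n\to\infty$, to a strong limit $Y_j$, and $Y_{j-1}=P_jY_jP_j$. If $\Pdet=1$, stationarity implies that almost surely $\langle e_j|Y_j|e_j\rangle=s_{j,\infty}=0$ for all $j\in\mathbb Z$. Positivity gives $Y_je_j=0$, and hence $Y_{j-1}=Y_j$. So there is a single operator $Y$, which annihilates every $e_j$. It is the identity on $\mathcal B^\perp$, because $P_1,P_2,\ldots$ all are. Therefore $1-Y$ is the projection on $\mathcal B$, which is the claim about arbitrary initial states.

It also follows that $\mathcal B$ contains $e_j$ for all $j\in\mathbb Z$. Its dimension is then invariant under shifts of the schedule, and so is constant by ergodicity. Thus $R_{1,n}$ increases to $\Tr(1-Y)=N$ almost surely, and Eq.~\eqref{eq:range} gives $\E n_d=N$. For the mean time, we shift the $n$th term back by $n$ attempts:
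\begin{align}
\E t_d&=\sum_{n\ge0}\E[\tau_{n+1}s_{0,n}]\nonumber\\
&=\E\Big[\tau_1\sum_{n\ge0}s_{-n,0}\Big]=\E\Big[\tau_1\lim_{n\to\infty}R_{-n,0}\Big].
\end{align}
The increasing sequence $R_{-n,0}$ has, term by term, the law of $R_{1,n+1}$. Its limit is therefore the constant $N$, and $\E t_d=N\bt$. This constancy takes the place of independence.

Finally we prove Eq.~\eqref{eq:tail}. In the translation-invariant process, let $A(t)$ be the time-ordered product of the $P_k$ with $0<t_k\le t$. We compare it with
\begin{equation}
Z(t)=e^{iHt}e^{-iHt-r\proj{\psi}t}.
\end{equation}
Put $a(t)=A(t^-)^\dagger e(t)$ and $b(t)=Z(t)^\dagger e(t)$. At a probe, $A$ jumps by $-|e\rangle\langle a|$ and $R$ increases by $\|a\|^2$. At all times $\dot Z=-r|e\rangle\langle b|$. Since $(A-Z)^\dagger e=a-b$ just before a probe and between probes,
\begin{align}
\|A(T)-Z(T)\|_2^2&=\sum_{0<t_k\le T}\big[2\re\langle a|b\rangle-\|a\|^2\big](t_k)\nonumber\\
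&\quad+2r\int_0^T\big[\re\langle a|b\rangle-\|b\|^2\big]dt .
\label{eq:energy}
\end{align}
Let $T$ be an independent exponential time of rate $2\epsilon$, included in the average $\Es$. Write $\sigma=\E[1-e^{-2\epsilon t_d}]$. By Eq.~\eqref{eq:RT},
\begin{equation}
I_a\equiv\Es\sum_{0<t_k\le T}\|a(t_k)\|^2=\frac{r\sigma}{2\epsilon}.
\end{equation}
The vector $b(t)=e^{iHt-r\proj{\psi}t}\psi$ is not random. Its Laplace transform at $\epsilon+iE$ is $[\epsilon+i(E-H)]^{-1}\psi/(1+rm)$, whose squared norm is $\re m/(\epsilon|1+rm|^2)$. Equation~\eqref{eq:palm} and Plancherel's theorem give
\begin{equation}
I_b\equiv\Es\!\!\sum_{0<t_k\le T}\!\!\|b(t_k)\|^2=r\,\Es\!\int_0^T\!\|b\|^2dt=\frac{r\Phi}{4\epsilon}.
\end{equation}
The only remaining input is
\begin{equation}
r\,\Es\int_0^T\|a\|^2dt\le\kappa I_a .
\label{eq:sample}
\end{equation}
In case (A), $a(t)$ depends only on the probes before $t$, so the definition of the conditional rate gives $I_a\ge r_0\,\Es\int_0^T\|a\|^2dt$. Case (B) is treated in App.~\ref{sec:iid}. The left side of Eq.~\eqref{eq:energy} is nonnegative, so averaging and the Cauchy--Schwarz inequality yield
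\begin{equation}
I_a+2I_b\le2(1+\sqrt\kappa)\sqrt{I_aI_b}.
\end{equation}
The ratio $y=I_a/2I_b=\sigma/\Phi$ thus satisfies $y+1/y+2\le2(1+\sqrt\kappa)^2\le8\kappa$, which proves Eq.~\eqref{eq:tail}.

In summary, the return laws found for stroboscopic and for independent probing rest only on stationarity and a finite mean interval. The spectral type alone decides whether return is certain, and in the recurrent case the mean return time is quantized in units of $\bt$. Correlations can lower the integer, and they spoil the IID identities for the arrival time and the second moment. The tail of the return time is fixed by the spectrum under conditions (A) or (B). We have not determined it for general stationary schedules. It would also be interesting to evaluate $\Phi$ for multifractal measures such as those of the Fibonacci chain.

\appendix

\section{Derivation of Eq.~\eqref{eq:escape}\label{sec:limit}}

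Let $\mathcal Ef=\int_0^Tf(t)e(t)\,dt$ for $f\in L^2(0,T)$. The operators $\mathcal E^\dagger\mathcal E$ and $T\varrho_T$ have the same nonzero eigenvalues. For $f_E(t)=T^{-1/2}e^{-iEt}$ we have $\|\mathcal Ef_E\|^2=2\pi w_T(E)$, where
\begin{equation}
w_T(E)=\int\frac{2\sin^2[(E-E')T/2]}{\pi T(E-E')^2}\,d\mu(E')
\end{equation}
is $\mu$ smoothed by the Fej\'er kernel. The $f_E$ with $E\in E_0+2\pi\mathbb Z/T$ form an orthonormal basis. Apply Eq.~\eqref{eq:peierls} to $r\mathcal E^\dagger\mathcal E$ in this basis and average over $E_0\in[0,2\pi/T]$. Since $T S(T)\le\E\min(t_d,T)$, Eq.~\eqref{eq:finite} gives
\begin{equation}
S(T)\le\frac{\bt}{2\pi}\int h(2\pi rw_T)\,dE .
\end{equation}
Split $w_T=w_T^{\rm ac}+w_T^{\rm sing}$ according to the decomposition of $\mu$. The function $h$ is subadditive and has Lipschitz constant $4$, and $w_T^{\rm ac}\to w$ in $L^1$. It therefore suffices to show that $\int h(2\pi rw_T^{\rm sing})\,dE\to0$. Let $O$ be an open set of arbitrarily small length $|O|$ that carries $\mu_{\rm sing}$. The integral is at most $|O|+8\pi r\int_{O^c}w_T^{\rm sing}dE$. The last term tends to zero by dominated convergence, because the Fej\'er kernel concentrates at the origin.

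\section{Dark States\label{sec:dark}}

The bright subspace lies in the cyclic subspace of $\psi$, which we identify with $L^2(\mu)$, so that $e_k=e^{iEt_k}$. If $N<\infty$, a nontrivial finite sum $\sum_kc_ke^{iEt_k}$ vanishes $\mu$-almost everywhere. Its zeros are isolated, so $\mu$ has no continuous part.

For pure point $\mu$, $N$ is at most the number of atoms. Choose any $q$ atoms $E_1,\ldots,E_q$. If $N<q$, some combination of their eigenvectors is orthogonal to $\mathcal B$. Then a nontrivial sum $f(t)=\sum_{j=1}^qc_je^{-iE_jt}$ vanishes at all $t_k$. There are two cases in which this is impossible.

First, suppose $(\tau_1,\ldots,\tau_q)$ has a density. The determinant of $(e^{-iE_jt_k})_{j,k\le q}$ is a real-analytic function of these intervals and is not identically zero, so it is almost surely nonzero.

Second, suppose the $q$ atoms lie in an interval of length $W<2\pi/\bt$. Then $f$ has at most $WT/2\pi+q$ zeros in $[0,T]$~\cite{PS}. By the ergodic theorem, the number of probes there is $T/\bt+o(T)$, which is larger.

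For the four-level example, let $\psi$ overlap each of the levels $\pm1,\pm\omega$, with $0<\omega<1$ irrational. Probe at the zeros of
\begin{equation}
f(t)=\cos(t+\vartheta_1)+\eta\cos(\omega t+\vartheta_2),\quad0<\eta<1,
\end{equation}
with independent uniform phases. This is an ergodic translation-invariant point process, and we take the schedule as seen from a probe. At a zero, $|\sin(t+\vartheta_1)|>\eta|\sin(\omega t+\vartheta_2)|$. Hence there is exactly one simple zero between successive extrema of the first term, and $\bt=\pi$. The coefficients of $f$ define a dark state, so $N\le3$. The three levels $-1,-\omega,\omega$ span a width less than $2\pi/\bt=2$, so $N=3$.

For either sign of $f'$, the interval following a zero is an analytic function of the phase of the second term, and that phase has a density. The two functions differ by a phase shift of $\pi$. They are not constant, since equal spacing $\pi$ would make $|\cos(\omega\pi k+\vartheta)|$ independent of $k$. So $\tau_1$ has a density, and IID intervals with the same law give $N=4$.

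\section{Derivation of Eq.~\eqref{eq:sample} for Independent Intervals\label{sec:iid}}

We work in $L^2(\mu)$. Constants $C$ depend only on $W$ and the interval distribution. The quantity $\|a(t)\|^2$ is obtained by applying to $e(t)$ the projections in $(0,t)$, in reverse order. Shift time by $t$ and take complex conjugates, using $\overline{e(-u)}=e(u)$. It becomes the probability that $\psi$ survives probes at the times $t-t_k$. A translation-invariant renewal process is reversible, so these times have the same law as the original ones. The left side of Eq.~\eqref{eq:sample} is therefore $r\sigma_{\rm s}/2\epsilon$. Here $\sigma_{\rm s}$ is the probability that $\psi$ survives until $T$ when the first probe has the density $r\Prob(\tau>u)$. We must show that $\sigma_{\rm s}\le C\sigma$.

Let $0\le Q\le1$ be the operator for which $\|\xi\|_Q^2\equiv\langle\xi|Q|\xi\rangle$ is the probability that a unit vector $\xi$, prepared at a probe, survives until $T$. Put $\psi_u=e^{-iHu}\psi$, $\phi(u)=\|\psi_u\|_Q^2$ and $z=\E e^{-2\epsilon\tau}$. Then $\phi(0)=\sigma\ge1-z$. Conditioning on the first interval gives
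\begin{equation}
\phi(u)=1-z+\E\big[e^{-2\epsilon\tau}\|P\psi_{u+\tau}\|_Q^2\big].
\end{equation}
Thus $\phi(u)$ differs from $\E\|P\psi_{u+\tau}\|_Q^2$ by at most $1-z\le\sigma$. By the triangle inequality, $\|P\psi_u\|_Q$ differs from $\sqrt{\phi(u)}$ by at most $\sqrt\sigma$. Define $M=\sup_u\sqrt{\phi(u)}/(1+|u|)$, which is finite, and $g(u)=\phi(u)-\E\phi(u+\tau)$. Then
\begin{align}
|g(u)|&\le2\sigma+2\sqrt\sigma\,\E\sqrt{\phi(u+\tau)}\nonumber\\
&\le C(\sigma+M\sqrt\sigma)(1+|u|).
\label{eq:g}
\end{align}

The function $\phi$ is bounded on the real line and entire of exponential type at most $W$, so its frequencies lie in $[-W,W]$. By condition (B),
\begin{equation}
\frac{\E e^{i\omega\tau}-1}{i\omega}=\int_0^\infty e^{i\omega u}\Prob(\tau>u)\,du
\end{equation}
is twice continuously differentiable and nonzero on a neighborhood of this band. Let $\zeta$ be a smooth cutoff, compactly supported in that neighborhood and equal to one near the band. Define $k$ by
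\begin{equation}
\int k(u)e^{-i\omega u}du=\frac{i\omega\,\zeta(\omega)}{1-\E e^{i\omega\tau}} .
\end{equation}
Then $\phi'=k*g$. Also $(1+u^2)k\in L^2$, so $\int(1+|u|)|k|\,du<\infty$. Hence $\phi'$ obeys the bound~\eqref{eq:g} with a new constant. Integrating from $\phi(0)=\sigma$ gives $M^2\le C(\sigma+M\sqrt\sigma)$, and so $M^2\le C\sigma$. It follows that
\begin{align}
\sigma_{\rm s}&\le r\int_0^\infty\Prob(\tau>u)\big[2\epsilon u+\|P\psi_u\|_Q^2\big]du\nonumber\\
&\le C(\epsilon+\sigma),
\end{align}
where we used $\E\tau^3<\infty$. Finally, $\sigma_{\rm s}\le1$ and $\min(\epsilon,1)\le C(1-z)\le C\sigma$, so $\sigma_{\rm s}\le C\sigma$.

\section{Cantor Spectra\label{sec:cantor}}

We show that $\Phi(\epsilon)\asymp\epsilon^\beta$ as $\epsilon\to0$. Constants $c,C$ may depend on $\mu$ and $r$. The relevant length is $\ell=\epsilon^{1/(2-D)}\gg\epsilon$. The same scale occurs in Ahern's study of singular inner functions~\cite{Ahern}.

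Regularity implies that the support is compact and that a maximal $L$-separated subset of it has $\asymp L^{-D}$ points. For small $L$, the number of gaps of length at least $L$ is also $\asymp L^{-D}$. The upper bound holds because their left endpoints are $L$-separated. For the lower bound, cut an interval $[E,E+L]$ into $q$ equal parts. If every part met the support, the interval of triple length would have mass at least $cq^{1-D}L^D$. This is impossible for a large fixed $q$. So a gap of length at least $L/q$ lies between consecutive points of any $2L$-separated subset of the support.

Write $m=x-iy$, so that, with $u=E-E'$,
\begin{equation}
x=\int\frac{\epsilon\,d\mu(E')}{\epsilon^2+u^2},\qquad y=\int\frac{u\,d\mu(E')}{\epsilon^2+u^2}.
\end{equation}
The integrand of $\Phi$ is $x/[(1+rx)^2+r^2y^2]$. Let $\delta$ be the distance from $E$ to the support. A dyadic decomposition gives $\int_{|u|\ge L}|u|^{-j}d\mu\le CL^{D-j}$ for $j=1,2$. Combining this with the mass near the closest point of the support, we have, for bounded $\delta$,
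\begin{equation}
c\,\epsilon(\epsilon+\delta)^{D-2}\le x\le C\epsilon\,\delta^{D-2}.
\end{equation}

The set $\delta<2\epsilon$ has length at most $C\epsilon^{1-D}$, and the integrand there is at most $1/(r^2x)\le C\epsilon^{1-D}$. Its contribution is at most $C\epsilon^{2-2D}\le C\epsilon^\beta$. Where $\delta\ge2\epsilon$,
\begin{equation}
-\epsilon\frac{dy}{dE}=\int\frac{u^2-\epsilon^2}{u^2+\epsilon^2}\,\frac{\epsilon\,d\mu}{u^2+\epsilon^2}\in\Big[\frac35x,\,x\Big].
\end{equation}
In this part of each gap we may thus use $y$ as the integration variable, with $x\,dE\asymp\epsilon|dy|$. In a gap of length $L$ we have $x\ge c\epsilon L^{D-2}$, so its contribution is at most
\begin{equation}
\frac{C\epsilon}{1+c\epsilon L^{D-2}}\le C\min(\epsilon,L^{2-D}).
\end{equation}
The two unbounded gaps give at most $C\epsilon$. Summing over dyadic ranges of $L$, we obtain $\Phi\le C(\epsilon\ell^{-D}+\ell^{2-2D})=2C\epsilon^\beta$.

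For the lower bound, take a gap $(E_-,E_+)$ of length at least $K\ell$, with $K\ge4$. At $E=E_-+\ell$, the mass in $[E_--\ell,E_-]$ contributes at least $c\ell^{D-1}$ to $y$. The negative contribution from the right of the gap is at most $C(K\ell)^{D-1}$ in size. For a large fixed $K$ and small $\epsilon$, it follows that $y\ge1$ at this point. Likewise $y\le-1$ at $E_+-\ell$. Between the two points $x\le C\epsilon\ell^{D-2}=C$, so the gap contributes at least $c\epsilon$. There are at least $c\ell^{-D}$ such gaps, and hence $\Phi\ge c\epsilon^\beta$.

Since $1-e^{-u}\asymp\min(u,1)$, Eq.~\eqref{eq:tail} now gives $\int_0^TS\,dt\asymp T^{1-\beta}$ for large $T$, with $0<\beta<1$. As $S$ is nonincreasing, $TS(T)\le CT^{1-\beta}$. For a large fixed $K$ we also have
\begin{equation}
KT\,S(T)\ge\int_T^{KT}S\,dt\ge(cK^{1-\beta}-C)T^{1-\beta}\ge T^{1-\beta},
\end{equation}
which proves Eq.~\eqref{eq:beta}.

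\section{Intervals with Infinite Mean\label{sec:heavy}}

Let the intervals be IID with infinite mean, and let $\mathcal U(I)=\sum_{k\ge0}\Prob(t_k\in I)$. By the renewal theorem, $\mathcal U([t,t+1])\to0$ as $t\to\infty$, for both lattice and nonlattice distributions~\cite{Feller}. Choose positive integers $k_j$, with $k_{j+1}\ge3k_j$, such that
\begin{equation}
\mathcal U([t,t+1])\le6^{-j}\quad\text{for }t\ge(k_j-1)/2 .
\end{equation}
The Riesz product $\varpi=\prod_{j\ge1}(1+\cos k_jE)\,dE$ is a $2\pi$-periodic positive measure, and it is singular by Zygmund's theorem~\cite{Zygmund}. Its Fourier coefficients satisfy $c_0=1$ and $0\le c_l\le1$. They vanish unless $l$ is a sum of distinct $k_j$ with signs. There are $3^{j-1}$ positive sums with largest term $k_j$, each at least $k_j/2$.

Let $H$ be multiplication by $E$ on $L^2(\mu)$, and $\psi=1$, with
\begin{equation}
d\mu=\frac{4\sin^2(E/4)}{\pi E^2}\,d\varpi .
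\end{equation}
Then $\hat\mu(t)=\sum_lc_l\max(0,1-2|t-l|)$, so $\mu$ is a singular probability measure and
\begin{equation}
\int|\hat\mu|^2d\mathcal U\le\mathcal U([0,1])+\sum_{j\ge1}3^{j-1}6^{-j}<\infty .
\end{equation}
Equation~\eqref{eq:cond} holds with $\nu=\mu$, $\delta=0$ and $C_0=2\int|\hat\mu|^2d\mathcal U$. By Eq.~\eqref{eq:lower}, $\Pdet<1$.

\begin{thebibliography}{99}
\bibitem{Krovi} H. Krovi and T. A. Brun, Phys. Rev. A \textbf{74}, 042334 (2006).
\bibitem{Dhar} S. Dhar, S. Dasgupta, A. Dhar, and D. Sen, Phys. Rev. A \textbf{91}, 062115 (2015).
\bibitem{Friedman} H. Friedman, D. A. Kessler, and E. Barkai, Phys. Rev. E \textbf{95}, 032141 (2017).
\bibitem{GVWW} F. A. Gr\"unbaum, L. Vel\'azquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. \textbf{320}, 543 (2013).
\bibitem{Bourgain} J. Bourgain, F. A. Gr\"unbaum, L. Vel\'azquez, and J. Wilkening, Commun. Math. Phys. \textbf{329}, 1031 (2014).
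\bibitem{Weak} K. Ziegler, T. Heine, and S. Tornow, arXiv:2603.26933; K. Ziegler, arXiv:2606.13552.
\bibitem{Varbanov} M. Varbanov, H. Krovi, and T. A. Brun, Phys. Rev. A \textbf{78}, 022324 (2008).
\bibitem{KBZ} D. A. Kessler, E. Barkai, and K. Ziegler, Phys. Rev. A \textbf{103}, 022222 (2021); arXiv:2012.01763.
\bibitem{ZBK} K. Ziegler, E. Barkai, and D. Kessler, arXiv:2012.15182.
\bibitem{Sinkovicz} P. Sinkovicz, Z. Kurucz, T. Kiss, and J. K. Asb\'oth, arXiv:1411.0568; P. Sinkovicz, T. Kiss, and J. K. Asb\'oth, arXiv:1510.09031.
\bibitem{Majumdar} M. Kulkarni and S. N. Majumdar, J. Phys. A \textbf{56}, 385003 (2023); G. Del Vecchio Del Vecchio and S. N. Majumdar, arXiv:2509.08556.
\bibitem{Kac} M. Kac, Bull. Amer. Math. Soc. \textbf{53}, 1002 (1947).
\bibitem{Spitzer} F. Spitzer, \textit{Principles of Random Walk}, 2nd ed. (Springer, 1976), Sec.~4.
\bibitem{KM} S. Kwapie\'n and J. Mycielski, Studia Math. \textbf{148}, 75 (2001).
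\bibitem{ASW} T. Amrutam, D. Saha, and X. Wang, arXiv:2611.16972.
\bibitem{Suto} A. S\"ut\H{o}, J. Stat. Phys. \textbf{56}, 525 (1989).
\bibitem{Tails} F. Thiel, D. A. Kessler, and E. Barkai, arXiv:1802.05504; S. Roy, S. Gupta, G. Morigi, and G. Perfetto, arXiv:2609.10510.
\bibitem{ThielKessler} F. Thiel and D. A. Kessler, arXiv:2005.00464.
\bibitem{HS} R. Haller and R. Szwarc, Studia Math. \textbf{169}, 123 (2005).
\bibitem{BB} F. Baccelli and P. Br\'emaud, \textit{Elements of Queueing Theory}, 2nd ed. (Springer, 2003), Chap.~1.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \textit{Theory and Applications of Volterra Operators in Hilbert Space} (AMS, 1970), Chap.~III.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \textit{Problems and Theorems in Analysis I} (Springer, 1972), Part III, Problem 206.
\bibitem{Ahern} P. Ahern, Indiana Univ. Math. J. \textbf{28}, 311 (1979).
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~XI.1.
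\bibitem{Zygmund} A. Zygmund, \textit{Trigonometric Series}, Vol.~I, 2nd ed. (Cambridge University Press, 1959), Sec.~V.7.
\end{thebibliography}

\end{document}
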